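\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\md}{\mathsf{mod}}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\setlist[enumerate]{label=\textup{(\roman*)}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
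\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{setup}[thm]{Setup}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Stratifying systems and universal highest weight categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A stratifying system in a module category determines a standardly stratified algebra, and its filtered objects form a Jordan-H\"older exact category. We ask which algebras can be produced in this way from one fixed category, and give a complete answer for large members of the two basic families of highest weight categories.

First, we construct a single algebra with three simple modules whose module category contains, as a wide subcategory, that of every finite-dimensional algebra defined over the algebraic closure of the prime field. Second, we prove that the same universal property holds for every sufficiently long tensor product of non-semisimple quasi-hereditary algebras, for the principal block of category $\cO$ in large rank, and for a single Schur algebra of $\mathrm{GL}_2$ in each positive characteristic. It follows that a basic standardly stratified $\CC$-algebra comes from a stratifying system in such a block of $\cO$ if and only if it is defined over $\overline{\QQ}$.
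\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Cline--Parshall--Scott \cite{CPS88} introduced highest weight categories to capture what the BGG category $\cO$ and the representations of reductive groups have in common, and they related these categories to quasi-hereditary algebras. Dlab--Ringel \cite{DR} then showed that the standard objects can be recognised from their $\Hom$- and $\Ext^1$-spaces alone. This led Erdmann--S\'aenz \cite{ES} to \emph{stratifying systems}. Such a system $\Phi$ is a finite ordered family of modules with certain vanishing properties. The category $\F(\Phi)$ of modules filtered by $\Phi$ has the Jordan-H\"older property, and it is equivalent to the category of $\Delta$-filtered modules over a standardly stratified algebra, the \emph{standardisation} of $\Phi$. Br\"ustle--Hassoun--Shah--Tattar \cite{BHST} carried stratifying systems and the Jordan-H\"older property over to extriangulated categories. Further standardisation theorems are due to Adachi--Tsukamoto \cite{AT22,AT26}.

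The purpose of a stratifying system is to produce an algebra, so one wants to know which algebras a given category produces. Over a hereditary algebra the size of a stratifying system is at most the number of simple modules \cite{CM}, and the same bound holds for the systems that Mendoza--Treffinger \cite{MT} obtain from $\tau$-rigid modules. Treffinger \cite{Tre} showed that there is no such bound in general. These results concern the size of $\Phi$. Our aim is to determine the algebras themselves.

Let $k$ be an algebraically closed field, and let $k_0\subseteq k$ be the algebraic closure of its prime field. Thus $k_0=\overline{\QQ}$ or $k_0=\overline{\FF}_p$. We call an algebra $U$ \emph{universal} if, for every finitely presented algebra $R$ defined over $k_0$, the category $\md R$ of finite-dimensional modules is equivalent to a \emph{wide} subcategory of $\md U$. In other words, there is an exact functor $\md R\to\md U$ that is bijective on $\Hom$ and on $\Ext^1$; see Definition~\ref{def:universal}. Our first main result is that finite-dimensional universal algebras exist.

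\begin{thmx}\label{thmx:A}
\emph{(Theorem~\ref{thm:three})}
There is a universal finite-dimensional algebra which is defined over the prime field, has a directed quiver with three vertices, and has global dimension two.
\end{thmx}

The closest earlier result that we know is due to Neeman--Ranicki--Schofield \cite{NRS}: every finitely presented algebra $R$ is Morita equivalent to a universal localisation of a finite-dimensional algebra. This makes $\md R$ a wide subcategory of some module category, but the ambient algebra grows with $R$. In Theorem~\ref{thmx:A} it is fixed, as in Higman's finitely presented group containing all finitely presented groups \cite{Hig}. Universality should also be distinguished from wildness. A wild hereditary algebra receives a full exact embedding of $\md A$ for every finite-dimensional $A$ \cite{Bre}, but it is never universal (Remark~\ref{rem:sharp}). Those embeddings create new extensions, so they do not preserve stratifying systems.

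Our second main result is that universality already occurs in the examples from which the theory started. For their representation types, see \cite{BKM,DEMN}.

\begin{thmx}\label{thmx:B}
\emph{(Theorems~\ref{thm:tensor}, \ref{thm:O} and \ref{thm:Schur})}
The following are universal.
\begin{enumerate}
\item Every tensor product of at least $2000$ non-semisimple quasi-hereditary algebras.
\item For $k=\CC$, the principal block $\cO_0(\mathfrak g)$ of every semisimple Lie algebra $\mathfrak g$ of rank at least $4000$.
\item For $k$ of characteristic $p>0$ and every $n\geq2$, the Schur algebra $S(n,D)$, where $D$ is an explicit integer depending only on $p$.
\end{enumerate}
\end{thmx}

We have not tried to optimise the constants. The point is that they do not depend on the algebra being embedded. For instance, every highest weight category over $\overline{\FF}_p$ with finitely many simple objects is a wide subcategory of the polynomial representations of $\mathrm{GL}_2$ of one fixed degree.

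The condition on the field of definition cannot be removed. It is the only obstruction, and so our last main result is a classification, in the manner of Belyi's theorem \cite{Bel}.

\begin{thmx}\label{thmx:C}
\emph{(Theorem~\ref{thm:classification})}
Let $U$ be a universal finite-dimensional algebra defined over $k_0$, such as those in Theorem~\ref{thmx:A} and Theorem~\ref{thmx:B}\textup{(ii)},\,\textup{(iii)}. The following are equivalent for a finite-dimensional algebra $A$.
\begin{enumerate}
\item $A$ is defined over $k_0$.
\item $\md A$ is equivalent to a wide subcategory of $\md U$.
\item $A\cong\End_U(M)^{\op}$ for some $M\in\md U$ with $\Ext^1_U(M,M)=0$.
\end{enumerate}
The standardisations of the stratifying systems in $\md U$ are precisely the basic standardly stratified algebras defined over $k_0$.
\end{thmx}

The difficulty in Theorem~\ref{thmx:A} is to store an arbitrary presentation in a module over a fixed algebra without creating deformations. We store it as four self-maps of a finite set $\Omega\subseteq k$, acting on functions on $\Omega$. We take $\Omega$ to be a set of periodic points of $x\mapsto x^2$. One relation, of Baumslag--Solitar type, then makes $\Omega$ rigid however large it is. This is done in Section~\ref{sec:universal}. In Section~\ref{sec:hw} we move the resulting algebra into highest weight categories by way of commutative cubes. Section~\ref{sec:strat} contains the classification, and Section~\ref{sec:examples} gives examples. Our embeddings do not preserve all higher extensions, and Remark~\ref{rem:sharp} shows that they cannot.

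\section{Preliminaries}

\subsection{Wide embeddings}

\begin{setup}\label{setup}
We fix an algebraically closed field $k$ and write $k_0$ for the subfield of elements algebraic over the prime field. Algebras are unital $k$-algebras, functors are $k$-linear, and $\md R$ is the category of finite-dimensional left $R$-modules. An algebra is \emph{defined over $k_0$} if it is isomorphic to $k\otimes_{k_0}R_0$ for a finitely presented $k_0$-algebra $R_0$. We write $B$ for the path algebra of the quiver $1\to2$.
\end{setup}

A full additive subcategory of an abelian category is \emph{wide} if it is closed under kernels, cokernels and extensions.

\begin{definition}\label{def:universal}
A \emph{wide embedding} is an exact, fully faithful functor between abelian categories whose essential image is closed under extensions. We write $R\preceq S$ if there is a wide embedding $\md R\to\md S$. An algebra $U$, or a category equivalent to $\md U$, is \emph{universal} if $R\preceq U$ for every algebra $R$ defined over $k_0$.
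\end{definition}

An exact functor is a wide embedding if and only if it is bijective on $\Hom$ and on $\Ext^1$. Its image is then a wide subcategory. The relation $\preceq$ is transitive and depends only on Morita equivalence classes. In particular, if $U$ is universal and $U\preceq U'$, then $U'$ is universal.

\begin{lem}\label{lem:basic}
Let $R$ and $S$ be algebras.
\begin{enumerate}
\item If $e\in R$ is an idempotent, then $R/ReR\preceq R$.
\item Let $\theta$ be a natural transformation between two exact functors $\md R\to\md k$. The modules on which $\theta$ is invertible form a wide subcategory.
\item If $R\preceq S$ and $C$ is a finite-dimensional algebra, then $R\otimes C\preceq S\otimes C$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) holds because $M\mapsto eM$ is exact, and (ii) follows from the five lemma. For (iii), an $R\otimes C$-module is an $R$-module $N$ together with a homomorphism $C\to\End_R(N)$. A wide embedding $F\colon\md R\to\md S$ therefore identifies $\md(R\otimes C)$ with the category of $S\otimes C$-modules whose restriction to $S$ lies in the image of $F$. This category is closed under extensions.
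\end{proof}

A module $M$ is a \emph{brick} if $\End(M)=k$, and it is \emph{rigid} if $\Ext^1(M,M)=0$. For a family $\Phi$ of modules, $\F(\Phi)$ denotes the category of modules having a finite filtration with factors in $\Phi$. If $\Phi$ consists of bricks with no non-zero maps between distinct members, then $\F(\Phi)$ is a wide subcategory whose simple objects are the members of $\Phi$ \cite{Rin}. We use two special cases.

\begin{lem}\label{lem:pair}
Let $A$ be a finite-dimensional algebra.
\begin{enumerate}
\item If $A$ has a rigid brick, then $k\preceq A$.
\item If $A$ has rigid bricks $X,Y$ with $\Hom(X,Y)=\Hom(Y,X)=\Ext^1(Y,X)=0$ and $\Ext^1(X,Y)\cong k$, then $B\preceq A$.
\end{enumerate}
\end{lem}

\begin{proof}
The $\Ext$-quiver of the wide subcategory filtered by the given bricks is a single vertex in (i), and a single arrow between two vertices in (ii).
\end{proof}

\subsection{Stratifying systems}\label{subsec:ss}

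Let $A$ be a finite-dimensional algebra with an ordering $L_1,\dots,L_n$ of its simple modules, and let $P_i$ be the projective cover of $L_i$. The \emph{standard module} $\Delta_i$ is the largest quotient of $P_i$ with composition factors among $L_1,\dots,L_i$. The algebra is \emph{standardly stratified} if every $P_i$ lies in $\F(\Delta)$. It is \emph{quasi-hereditary} if, in addition, $L_i$ occurs only once in $\Delta_i$ for each $i$. In that case all $L_i$ and all $\Delta_i$ are rigid bricks, and $A^{\op}$ is quasi-hereditary for the same order \cite{DR}.

The next definition is \cite[Section~4]{BHST} for a module category.

\begin{definition}
Let $U$ be a finite-dimensional algebra. A \emph{stratifying system} in $\md U$ is a sequence $\Phi=(\Phi_1,\dots,\Phi_n)$ of indecomposable modules such that $\Hom(\Phi_j,\Phi_i)=0$ for $j>i$ and $\Ext^1(\Phi_j,\Phi_i)=0$ for $j\geq i$. A \emph{minimal projective stratifying system} consists of $\Phi$ together with right minimal epimorphisms $Q_i\to\Phi_i$ such that the kernel of each lies in $\F(\Phi_{i+1},\dots,\Phi_n)$, and $\Ext^1(Q_i,\Phi_j)=0$ for all $i,j$.
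\end{definition}

\begin{thm}[{\cite{ES,MMS}; see also \cite[Theorem~A]{BHST}}]\label{thm:ES}
Every stratifying system $\Phi$ in $\md U$ extends to a minimal projective one, and $Q=\bigoplus_iQ_i$ is unique up to isomorphism. The algebra $\End_U(Q)^{\op}$ is basic and standardly stratified, and $\Hom_U(Q,-)$ restricts to an exact equivalence $\F(\Phi)\to\F(\Delta)$ sending $\Phi_i$ to $\Delta_i$.
\end{thm}

We call $\End_U(Q)^{\op}$ the \emph{standardisation} of $\Phi$. Over a standardly stratified algebra, the maps $P_i\to\Delta_i$ form a minimal projective stratifying system.

\section{Universal algebras}\label{sec:universal}

We first replace arbitrary algebras by monoid algebras. We then construct a single monoid that accounts for all finitely presented monoids, and finally pass to finite-dimensional algebras.

\subsection{From algebras to monoids}

The next proof splits equations into single additions and multiplications. This device goes back to von Staudt and is familiar from universality theorems in geometry \cite{Vak}.

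\begin{lem}\label{lem:monoid}
If $R$ is defined over $k_0$, then $R\preceq k\sM$ for some finitely presented monoid $\sM$.
\end{lem}

\begin{proof}
Let $\FF$ be the prime field. We have $R\cong k\otimes_KR_1$, where $K/\FF$ is a finite extension inside $k$ and $R_1$ is finitely presented over $K$, hence also over $\FF$. Since $K/\FF$ is separable, $k\otimes_\FF K$ is a product of copies of $k$, and $R$ is a direct factor of $k\otimes_\FF R_1$. By Lemma~\ref{lem:basic}(i) we may replace $R$ by $k\otimes_\FF R_1$. So we may assume that the relations of $R$ have integer coefficients.

Write each relation as an equality between two expressions built from $0$, $1$ and the generators by addition and multiplication. Introduce a new generator for every subexpression. The generator $o$ for $0$ is defined by $o+o=o$, and an equality $a=b$ can be written as $a+o=b$. We obtain a finite presentation of $R$ in which every relation has one of the forms
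\[
a=1,\qquad a+b=c,\qquad ab=c,
\]
where $a,b,c$ are generators.

Let $\sM$ have generators $z$ and $e_{ij}$ for $i,j\in\{1,2\}$, together with $\bar a$ and $u_a$ for each generator $a$ of $R$. We impose $zg=gz=z$ for all generators $g$ of $\sM$, and
\begin{gather*}
e_{ij}e_{jl}=e_{il},\qquad e_{ij}e_{j'l}=z\quad(j\neq j'),\qquad \bar a\,e_{ij}=e_{ij}\,\bar a,\\
e_{ii}u_ae_{ii}=e_{ii},\qquad e_{11}u_ae_{22}=\bar a\,e_{12},\qquad e_{22}u_ae_{11}=z.
\end{gather*}
For each relation of $R$ of the three forms above, we also impose $\bar a=1$, $u_au_b=u_c$ or $\bar a\bar b=\bar c$, respectively.

The element $z$ is an idempotent of $k\sM$, and $1-e_{11}-e_{22}$ is an idempotent of $k\sM/(z)$. After both are factored out, the $e_{ij}$ form a complete system of matrix units commuting with every $\bar a$, and $u_a=1+\bar a\,e_{12}$. The relation $u_au_b=u_c$ now says that $\bar a+\bar b=\bar c$. Hence the quotient is the algebra of $2\times2$ matrices over $R$. Two applications of Lemma~\ref{lem:basic}(i) give $R\preceq k\sM$.
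\end{proof}

\subsection{A universal monoid}

\begin{definition}\label{def:W}
Let $\sW$ be the monoid with the sixteen generators
\[
v,\quad h,\quad t,\quad s_0,\dots,s_4,\quad h_0,\dots,h_4,\quad t_1,t_2,t_3
\]
and the following relations, in which $t_4$ stands for $1$:
\begin{align}
&v^2=v,\qquad vh=v,\qquad s_iv=v&&(0\leq i\leq4),\label{W1}\\
&h_0=h^2,\qquad s_ih=h_is_i,\qquad hh_i=h_ih&&(0\leq i\leq4),\label{W2}\\
&ht=th,\qquad s_it=t_is_i,\qquad ht_i=t_ih,\qquad t_1t_2=t_3&&(1\leq i\leq4).\label{W3}
\end{align}
\end{definition}

\begin{thm}\label{thm:W}
We have $k\sM\preceq k\sW$ for every finitely presented monoid $\sM$. Consequently, $k\sW$ is universal.
\end{thm}

\begin{proof}
The second claim follows from the first and Lemma~\ref{lem:monoid}. We prove the first in four steps.

\emph{Step 1: encoding the presentation.}
Add a generator $e$ to $\sM$, with the relations $e=1$ and $ee=e$. Add a generator for each initial segment of a word occurring in a relation, and write an equality of generators $a=c$ as $ae=c$. In this way every relation takes the form $ab=c$ or $a=1$, and both forms occur.

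Choose $r\geq1$ such that $2^r\neq1$ in $k$, and such that the integer $2^r$ is at least the number of generators and at least the number of relations. This is possible because $2^r$ and $2^{r+1}$ cannot both equal $1$ in $k$. Put
\[
\chi(y)=y^{2^r}-y,\qquad \Omega=\{x\in k\mid\chi(x)=0\}.
\]
At a root of $\chi$ the derivative $\chi'$ equals $-1$ or $2^r-1$. So $\chi$ is separable and $|\Omega|=2^r$. The set $\Omega$ contains $1$, and $f_0(x)=x^2$ defines a map $f_0\colon\Omega\to\Omega$ with $f_0^r=\mathrm{id}$.

Add further generators equal to $1$, so that the generators $m_x$ of $\sM$ are indexed by $x\in\Omega$. List the relations of each form by $\Omega$, allowing repetitions. This gives maps $f_1,\dots,f_4\colon\Omega\to\Omega$ such that
\begin{equation}\label{eq:pres}
\sM=\bigl\langle\, m_x\ (x\in\Omega)\ \bigm|\ m_{f_1(x)}m_{f_2(x)}=m_{f_3(x)},\ \ m_{f_4(x)}=1\ \ (x\in\Omega)\,\bigr\rangle.
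\end{equation}

\emph{Step 2: the functor.}
For $N\in\md k\sM$, let $G(N)$ be the space $N^\Omega$ of functions $\varphi\colon\Omega\to N$, with the operators
\begin{equation}\label{eq:G}
\begin{aligned}
(v\varphi)(x)&=\varphi(1),&(h\varphi)(x)&=x\,\varphi(x),&(t\varphi)(x)&=m_x\,\varphi(x),\\
(s_i\varphi)(x)&=\varphi(f_i(x)),\quad&(h_i\varphi)(x)&=f_i(x)\,\varphi(x),\quad&(t_i\varphi)(x)&=m_{f_i(x)}\,\varphi(x).
\end{aligned}
\end{equation}
The relations \eqref{W1}--\eqref{W3} hold by substitution, using \eqref{eq:pres} for $t_1t_2=t_3$ and $t_4=1$. Thus $G\colon\md k\sM\to\md k\sW$ is an exact and faithful functor.

A homomorphism $G(N)\to G(N')$ commutes with $h$, so it acts pointwise by linear maps $g_x\colon N\to N'$. It commutes with $v$, so $g_x=g_1$ for all $x$. It commutes with $t$, so $g_1$ is $k\sM$-linear. Hence $G$ is full.

It remains to consider an exact sequence of $k\sW$-modules
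\[
0\longrightarrow G(N')\longrightarrow M\longrightarrow G(N'')\longrightarrow0
\]
and to show that $M$ lies in the essential image of $G$.

\emph{Step 3: the set $\Omega$ does not deform.}
We claim that $\chi(h)=0$ on $M$. Consider the operators $c=\chi(h)$ and $u=s_0^r-1$ on $M$. Both vanish on $G(N')$ and induce zero on $G(N'')$. Therefore
\[
uc=cu=c^2=0.
\]
By \eqref{W2} we have $s_0h=h^2s_0$, and so $s_0^rh=h^{2^r}s_0^r$. This reads $(1+u)h=(h+c)(1+u)$, that is,
\[
uh-hu=c.
\]
Since $c$ commutes with $h$, it follows that $u\,q(h)-q(h)\,u=q'(h)\,c$ for every polynomial $q$. Taking $q=\chi$ gives $\chi'(h)\,c=0$. We also have $\chi(h)\,c=c^2=0$. As $\chi$ and $\chi'$ are coprime, $c=0$.

\emph{Step 4: recovering the operators.}
Put $N=vM$. Since $v$ is idempotent, the sequence $0\to N'\to N\to N''\to0$ is exact, where we identify $N'$ and $N''$ with the constant functions. By Step~3 there is a map
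\[
N^\Omega\cong k[y]/(\chi)\otimes N\longrightarrow M,\qquad q\otimes n\longmapsto q(h)\,n.
\]
The corresponding maps for $G(N')$ and $G(N'')$ are the identity. So this map is bijective, and we use it to identify $M$ with $N^\Omega$, compatibly with the given submodule and quotient. Then $N$ is the space of constant functions, and $h$ acts as in \eqref{eq:G}. For $n\in N$, relation \eqref{W1} gives $v\,q(h)\,n=q(1)\,n$. So $v$ also acts as in \eqref{eq:G}.

Fix $0\leq i\leq4$. Since $h_i$ commutes with $h$, we have $(h_i\varphi)(x)=H_x\varphi(x)$ for some $H_x\in\End_k(N)$. On $N'$ and on $N''$, the operator $H_x$ induces the scalar $f_i(x)$. By \eqref{W1} and \eqref{W2},
\begin{equation}\label{eq:si}
s_i\,q(h)\,n=q(h_i)\,s_in=q(h_i)\,n\qquad(q\in k[y],\ n\in N).
\end{equation}
Taking $q=\chi$ shows that $\chi(H_x)=0$ for all $x$. Thus $H_x$ is diagonalisable. Its only possible eigenvalue is $f_i(x)$, so $H_x=f_i(x)$. Now \eqref{eq:si} says that $s_i\varphi=\varphi\circ f_i$. Hence $h_i$ and $s_i$ act as in \eqref{eq:G}.

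Finally, $t$ and the $t_i$ commute with $h$, so they act pointwise, say by $m_x$ and $m_{i,x}$ in $\End_k(N)$. Applying the relation $s_it=t_is_i$ to constant functions gives $m_{i,x}=m_{f_i(x)}$. The relations $t_1t_2=t_3$ and $t_4=1$ then say that the $m_x$ satisfy \eqref{eq:pres}. Therefore $N$ is a $k\sM$-module and $M\cong G(N)$.
\end{proof}

\subsection{Finite-dimensional universal algebras}

For a finite category $\I$, we identify $\md k\I$ with the category of functors $\I\to\md k$. We now homogenise the presentation of $\sW$; compare \cite{NRS}.

Let $g_1,\dots,g_{16}$ be the generators of $\sW$, and put $g_0=1$. Each relation in Definition~\ref{def:W} has the form $g_ag_b=g_cg_d$ with $0\leq a,b,c,d\leq16$. Let $\I_{\sW}$ be the category with objects $0,1,2$, generated by arrows
\[
\alpha_a\colon0\to1,\qquad\beta_a\colon1\to2\qquad(0\leq a\leq16).
\]
Its relations are $\beta_a\alpha_0=\beta_0\alpha_a$ for all $a$, and $\beta_a\alpha_b=\beta_c\alpha_d$ for each defining relation $g_ag_b=g_cg_d$ of $\sW$.

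\begin{thm}\label{thm:three}
The algebra $k\I_{\sW}$ is universal. It is defined over the prime field, it has a directed quiver with three vertices, and its global dimension is two.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:basic}(ii), the modules on which $\alpha_0$ and $\beta_0$ are invertible form a wide subcategory. In such a module, use $\alpha_0$ and $\beta_0$ to identify the three vector spaces. The first family of relations then says that $\alpha_a=\beta_a$, and the second says that these operators satisfy the relations of $\sW$. So the subcategory is equivalent to $\md k\sW$, and Theorem~\ref{thm:W} applies. A directed algebra with three vertices has global dimension at most two. Equality holds by Remark~\ref{rem:sharp} below.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $U$ be a finite-dimensional algebra of finite global dimension with $n$ simple modules. Suppose that a wide embedding $\md k^m\to\md U$ is bijective on all $\Ext$-groups. The images of the $m$ simple modules are then orthonormal for the Euler form, so $m\leq n$. Thus the embeddings into a universal algebra of finite global dimension cannot all preserve higher extensions. If $U$ is hereditary, every wide embedding of $\md k^m$ does preserve them, so $U$ is not universal. In particular, Theorem~\ref{thm:three} is optimal for the global dimension, and for the number of vertices among directed algebras.
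\end{remark}

Our next step uses barycentric subdivision. The lemma below is a linear version of a classical fact about subdivisions of categories; see \cite{dH}.

Call a finite category $\I$ \emph{loop-free} if the objects in any chain $i_0\to\dots\to i_m$ of non-identity morphisms are distinct. Such chains, with $m\geq0$, form a finite poset $\sd\I$. Here $\sigma\leq\tau$ if $\sigma$ is obtained from $\tau$ by deleting objects and composing the morphisms around them. Taking the last object of a chain defines a functor $\ell\colon\sd\I\to\I$, which sends $\sigma\leq\tau$ to the composite in $\tau$ from $\ell\sigma$ to $\ell\tau$.

\begin{lem}\label{lem:sd}
If $\I$ is finite and loop-free, then $k\I\preceq k(\sd\I)$.
\end{lem}

\begin{proof}
Let $\mathcal V$ consist of the functors $M\colon\sd\I\to\md k$ such that $M(\sigma\leq\tau)$ is invertible whenever $\ell\sigma=\ell\tau$. This subcategory is wide by Lemma~\ref{lem:basic}(ii), and the exact functor $\ell^*$ takes values in it.

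Given $M\in\mathcal V$, put $N(i)=M(i)$ for each object $i$. For a non-identity morphism $a\colon i\to j$, put $N(a)=M(j\leq a)^{-1}M(i\leq a)$. Whenever $a\leq\tau$, we have
\begin{equation}\label{eq:edge}
M(i\leq\tau)=M(j\leq\tau)\,N(a).
\end{equation}
Apply this to the three morphisms $a$, $b$ and $ba$ of a chain $\tau=(i\xrightarrow{a}j\xrightarrow{b}l)$. Since $M(l\leq\tau)$ is invertible, we get $N(ba)=N(b)N(a)$. So $N$ is a functor on $\I$. By \eqref{eq:edge} again, the isomorphisms $M(\ell\tau\leq\tau)$ define a natural isomorphism $\ell^*N\to M$. The construction is functorial in $M$, and it recovers $N$ from $\ell^*N$. Hence $\ell^*$ is an equivalence onto $\mathcal V$.
\end{proof}

The algebra $B^{\otimes m}$ is the incidence algebra of the poset of subsets of an $m$-element set. Its modules are the commutative $m$-dimensional cubes of vector spaces.

\begin{cor}\label{cor:cube}
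The algebra $B^{\otimes615}$ is universal.
\end{cor}

\begin{proof}
The category $\I_{\sW}$ is loop-free. It has $3$ objects, at most $34+17^2$ non-identity morphisms, and $17^2$ chains of length two. So $P=\sd\I_{\sW}$ has at most $615$ elements. The poset $\sd P$ consists of the non-empty totally ordered subsets of $P$, and these form a convex subset of the poset of all subsets of $P$. Hence $k(\sd P)$ is the quotient of $B^{\otimes|P|}$ by the idempotents at the remaining vertices. By Lemmas~\ref{lem:sd} and \ref{lem:basic}, and because $k\preceq B$,
\[
k\I_{\sW}\preceq kP\preceq k(\sd P)\preceq B^{\otimes|P|}\preceq B^{\otimes615}.\qedhere
\]
\end{proof}

\section{Highest weight categories}\label{sec:hw}

\subsection{Tensor products of quasi-hereditary algebras}

A non-semisimple quasi-hereditary algebra $A$ need not satisfy $B\preceq A$. We show that three tensor factors always suffice.

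\begin{lem}\label{lem:qh}
Let $A$ be a non-semisimple quasi-hereditary algebra.
\begin{enumerate}
\item There are rigid bricks $X,Y$ with $\Hom(X,Y)\cong k$ and $\Hom(Y,X)=0$.
\item There are rigid bricks $X,Y$ with $\Hom(X,Y)=0$ and $\Ext^1(X,Y)\cong k$.
\end{enumerate}
\end{lem}

\begin{proof}
Simple modules are rigid and $A$ is not semisimple, so $\Ext^1(L_\lambda,L_\mu)\neq0$ for some $\lambda\neq\mu$. By duality, each assertion holds for $A$ if it holds for $A^{\op}$. So we may assume that $\mu<\lambda$. A non-split extension of $L_\lambda$ by $L_\mu$ is a quotient of $\Delta_\lambda$, so $\Delta_\lambda$ is not simple.

(i) Take $X=\Delta_\lambda$ and $Y=L_\lambda$. The only composition factor $L_\lambda$ of $X$ is its top, and so $\Hom(Y,X)=0$.

(ii) We work in the Serre subcategory of modules with composition factors $L_\lambda$ and $L_\mu$. It is the module category of a quiver with admissible relations. The quiver has no loops, it has arrows $a_1,\dots,a_q\colon\lambda\to\mu$ with $q\geq1$, and it may have arrows $b_j\colon\mu\to\lambda$. The projective cover of $L_\lambda$ in this subcategory is a quotient of $\Delta_\lambda$, so it contains $L_\lambda$ only once. Hence $b_ja_i=0$ for all $i,j$.

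The modules on which all $b_j$ vanish are the modules over the hereditary algebra $H$ with arrows $a_1,\dots,a_q$. Let $Y=L_\mu$, which is the simple projective $H$-module, and let $X=\tau_H^{-1}Y$. The module $X$ is indecomposable and preprojective, so it is a rigid brick over $H$. The Auslander--Reiten formula gives $\Ext^1_H(X,Y)\cong k$. Also $\Hom(X,Y)=0$, since a non-zero map would split. Equivalently, $X_\mu=\sum_ia_iX_\lambda$.

It remains to compare extensions over $H$ and over $A$. If $M$ is an extension of $X$ by $X$ over $A$, then $M_\mu=\sum_ia_iM_\lambda$, so all $b_j$ vanish on $M$. If $M$ is an extension of $X$ by $Y$, then $b_jM_\mu\subseteq Y_\lambda=0$. In both cases $M$ is an $H$-module. Thus $\Ext^1_A(X,X)=0$ and $\Ext^1_A(X,Y)\cong k$.
\end{proof}

\begin{thm}\label{thm:tensor}
If $A_1,\dots,A_m$ are non-semisimple quasi-hereditary algebras and $m\geq2000$, then $A_1\otimes\dots\otimes A_m$ is universal.
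\end{thm}

\begin{proof}
Choose $A_1$-modules $X_1,Y_1$ as in Lemma~\ref{lem:qh}(ii). For $i=2,3$, choose $A_i$-modules $X_i,Y_i$ as in Lemma~\ref{lem:qh}(i). Put
\[
X=X_1\otimes X_2\otimes X_3,\qquad Y=Y_1\otimes Y_2\otimes Y_3.
\]
By the K\"unneth formula, $X$ and $Y$ are rigid bricks, $\Hom(X,Y)=0$, and
\[
\Ext^1(X,Y)\cong\Ext^1(X_1,Y_1)\otimes\Hom(X_2,Y_2)\otimes\Hom(X_3,Y_3)\cong k.
\]
Every K\"unneth summand of $\Hom(Y,X)$ or of $\Ext^1(Y,X)$ has $\Hom(Y_2,X_2)$ or $\Hom(Y_3,X_3)$ as a factor, so both spaces vanish. Lemma~\ref{lem:pair}(ii) gives $B\preceq A_1\otimes A_2\otimes A_3$.

Apply this to $615$ disjoint triples of factors, and use $k\preceq A_i$ for the remaining ones. By Lemma~\ref{lem:basic}(iii) we obtain $B^{\otimes615}\preceq A_1\otimes\dots\otimes A_m$. Now use Corollary~\ref{cor:cube}.
\end{proof}

\subsection{Category \texorpdfstring{$\cO$}{O}}

In this subsection $k=\CC$, and we use the standard facts in \cite{Hum}. The principal block $\cO_0(\mathfrak g)$ is equivalent to the module category of a quasi-hereditary algebra $A(\mathfrak g)$, namely the opposite endomorphism algebra of a projective generator. The construction of projective objects works over $\QQ$, so $A(\mathfrak g)$ is defined over $\QQ$. Outer tensor products of projective generators are projective generators. Hence $\cO_0(\mathfrak{sl}_2^{\,m})\simeq\md A(\mathfrak{sl}_2)^{\otimes m}$. The algebra $A(\mathfrak{sl}_2)$ is not semisimple.

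\begin{thm}\label{thm:O}
If $\mathfrak g$ is a complex semisimple Lie algebra of rank at least $4000$, then $\cO_0(\mathfrak g)$ is universal.
\end{thm}

\begin{proof}
The Dynkin diagram is a forest, so there is a set $I$ of $m=2000$ pairwise orthogonal simple roots. Let $\mathfrak p\supseteq\mathfrak l$ be the corresponding parabolic and Levi subalgebras, and let $W_I$ be the Weyl group of $\mathfrak l$. Then $[\mathfrak l,\mathfrak l]\cong\mathfrak{sl}_2^{\,m}$. Let $\lambda=-2\rho$ be the antidominant weight of the principal block.

Let $\mathcal A\subseteq\cO_0(\mathfrak g)$ be the Serre subcategory generated by the simple modules of highest weights $w\cdot\lambda$ with $w\in W_I$. Let $\mathcal B$ be the block of $\cO(\mathfrak l)$ with the same highest weights. The centre of $\mathfrak l$ acts on $\mathcal B$ by one character, so $\mathcal B\simeq\cO_0(\mathfrak{sl}_2^{\,m})$. This category is universal by Theorem~\ref{thm:tensor}. It therefore suffices to show that $\mathcal A\simeq\mathcal B$. This equivalence is known, and we recall the argument.

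The exact functor $\Ind=U(\mathfrak g)\otimes_{U(\mathfrak p)}-$ sends Verma modules to Verma modules. A composition factor of the Verma module of highest weight $w\cdot\lambda$ has highest weight $w'\cdot\lambda$ with $w'\leq w$ in the Bruhat order. If $w\in W_I$, then $w'\in W_I$. Hence $\Ind$ maps $\mathcal B$ to $\mathcal A$.

For $M\in\mathcal A$, let $M^{\mathrm{top}}$ be the sum of the weight spaces with weights in $\lambda+\ZZ I$. The nilradical of $\mathfrak p$ annihilates $M^{\mathrm{top}}$. This defines an exact functor $\mathcal A\to\mathcal B$ which kills no simple object, and $(\Ind N)^{\mathrm{top}}=N$. The natural map $\Ind(M^{\mathrm{top}})\to M$ becomes invertible after applying this functor. Its kernel and cokernel lie in $\mathcal A$, so they vanish. Thus $\Ind$ is an equivalence.
\end{proof}

\subsection{Schur algebras}

In this subsection $k$ has characteristic $p>0$, and $G=\mathrm{GL}_n$ with $n\geq2$. Let $T$ be the diagonal torus, with character group $\ZZ^n$. Let $F$ be the Frobenius endomorphism and $G_r=\ker F^r$, so that $F^r$ identifies $G/G_r$ with $G$. We use the following facts from \cite{Jan}.

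\begin{enumerate}[label=\textup{(\alph*)}]
\item The Schur algebra $S(n,d)$ is quasi-hereditary and defined over $\FF_p$. Its modules are the polynomial $G$-modules of degree $d$, and these are closed under extensions among rational $G$-modules.
\item We have $H^i(G,k)=0$ for $i>0$. In particular, a finite-dimensional $G$-module whose only weight is $0$ is trivial.
\item For a $G$-module $V$, the weights of $H^i(G_r,V)$ lie in $p^r\ZZ^n$, and the $\nu$-weight space is $H^i(G_rT,V\otimes k_{-\nu})$.
\item The distribution algebra of $G_r$ is generated by that of $T\cap G_r$ and the divided powers $x_\alpha^{(p^i)}$, where $\alpha$ is a root and $0\leq i<r$.
\end{enumerate}

The algebra $S(n,p)$ is not semisimple. Indeed, the $p$-th symmetric power of the natural module has a simple socle, and the $p$-th powers span a proper non-zero submodule.

The next lemma is an explicit case of the comparison between $G$ and its Frobenius kernels in \cite{CPS80}.

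\begin{lem}\label{lem:Gr}
If $p^{r-1}>d$, then restriction is a wide embedding of $\md S(n,d)$ into the category of finite-dimensional $G_r$-modules.
\end{lem}

\begin{proof}
Let $M,M'\in\md S(n,d)$, and put $V=\Hom_k(M,M')$. The coordinates of all weights of $V$ lie in $[-d,d]$. By (c), the only possible weight of $V^{G_r}$ is $0$. So $V^{G_r}=V^G$ by (b), and restriction is fully faithful. By (b) and the five-term exact sequence for $G_r\subseteq G$, we also get
\[
H^1(G,V)\cong H^1(G_r,V)^{G/G_r}.
\]
In view of (a) and (b), it remains to show that $H^1(G_r,V)$ has no weight $\nu\neq0$.

By (c), a vector of such a weight is represented by an extension of $G_rT$-modules
\[
0\longrightarrow V\otimes k_{-\nu}\longrightarrow E\longrightarrow k\longrightarrow0,\qquad 0\neq\nu\in p^r\ZZ^n.
\]
Lift $1\in k$ to a vector $e\in E$ of weight $0$. For $i<r$, the vector $x_\alpha^{(p^i)}e$ lies in $V\otimes k_{-\nu}$ and has weight $p^i\alpha$. But $p^i\alpha+\nu$ has a coordinate of absolute value at least $p^r-p^{r-1}>d$, so it is not a weight of $V$. Hence $x_\alpha^{(p^i)}e=0$. By (d), the line $ke$ is a submodule, and the extension splits.
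\end{proof}

\begin{prop}\label{prop:twist}
If $p^{r-1}>d$, then $S(n,d)\otimes S(n,d')\preceq S(n,d+p^rd')$ for every $d'\geq0$.
\end{prop}

\begin{proof}
Write $S=S(n,d)$. Let $\mathcal Z$ be the category of finite-dimensional rational $G\times G$-modules that are polynomial of degree $d$ for the first factor. Let $\mathcal V$ be the category of finite-dimensional rational $G$-modules whose restriction to $G_r$ is the restriction of an $S$-module. By Lemma~\ref{lem:Gr}, the category $\mathcal V$ is closed under extensions. Restriction along $g\mapsto(g,F^r(g))$ gives an exact functor $\Theta\colon\mathcal Z\to\mathcal V$. We claim that it is an equivalence.

Regard $S$ as a $G$-module by left multiplication, and write $\bar g\in S$ for the image of $g\in G(k)$. For $E\in\mathcal V$, put $\Psi(E)=\Hom_{G_r}(S,E)$. Right multiplication on $S$ makes this a left $S$-module. It has a commuting action of $G/G_r\cong G$, given by $(g\varphi)(s)=g\,\varphi(\bar g^{-1}s)$. So $\Psi(E)\in\mathcal Z$.

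By Lemma~\ref{lem:Gr}, evaluation at $1$ is a bijection $\Psi(E)\to E$. The action on $\Theta\Psi(E)$ is $(g\cdot\varphi)(s)=g\,\varphi(\bar g^{-1}s\bar g)$. So evaluation is an isomorphism of $G$-modules $\Theta\Psi(E)\cong E$. If $E=\Theta Z$, then $\Psi(E)=\Hom_S(S,Z)$ by Lemma~\ref{lem:Gr}. Evaluation is then $S$-linear, and
\[
(g\varphi)(1)=(g,F^r(g))\,\varphi(\bar g^{-1})=(1,F^r(g))\,\varphi(1).
\]
So $\Psi\Theta(Z)\cong Z$ in $\mathcal Z$. This proves the claim.

By (a), the subcategory $\md(S\otimes S(n,d'))$ of $\mathcal Z$ is closed under extensions. Its image under $\Theta$ consists of polynomial modules of degree $d+p^rd'$.
\end{proof}

\begin{thm}\label{thm:Schur}
Let $D=p\,(1+p^3+p^6+\dots+p^{3\cdot1999})$. Then $S(n,D)$ is universal for every $n\geq2$.
\end{thm}

\begin{proof}
Put $D_1=p$ and $D_{m+1}=p+p^3D_m$, so that $D=D_{2000}$. Proposition~\ref{prop:twist} with $d=p$ and $r=3$ gives $S(n,p)\otimes S(n,D_m)\preceq S(n,D_{m+1})$. By Lemma~\ref{lem:basic}(iii) and induction, $S(n,p)^{\otimes m}\preceq S(n,D_m)$. Now apply Theorem~\ref{thm:tensor}.
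\end{proof}

\section{Stratifying systems}\label{sec:strat}

We return to the generality of Setup~\ref{setup}.

\begin{thm}\label{thm:classification}
Let $U$ be a universal finite-dimensional algebra defined over $k_0$. The following are equivalent for a finite-dimensional algebra $A$.
\begin{enumerate}
\item $A$ is defined over $k_0$.
\item $A\preceq U$.
\item $A\cong\End_U(M)^{\op}$ for some rigid $M\in\md U$.
\end{enumerate}
If $A$ is basic and standardly stratified, they are also equivalent to the following.
\begin{enumerate}[resume]
\item The algebra $A$, with its given order, is the standardisation of a stratifying system in $\md U$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) $\Rightarrow$ (ii) holds because $U$ is universal.

(ii) $\Rightarrow$ (iii). Let $F\colon\md A\to\md U$ be a wide embedding, and take $M=F(A)$.

(iii) $\Rightarrow$ (i). Write $U=k\otimes_{k_0}U_0$, and let $d=\dim M$. The affine variety of $U$-module structures on $k^d$ is defined over the algebraically closed field $k_0$, so its $k_0$-points are Zariski dense. Since $M$ is rigid, its orbit is open by Voigt's lemma \cite{Gab}. Hence $M\cong k\otimes_{k_0}M_0$ for a $U_0$-module $M_0$, and $\End_U(M)\cong k\otimes_{k_0}\End_{U_0}(M_0)$.

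(ii) $\Rightarrow$ (iv). A wide embedding $F$ preserves $\Hom$, $\Ext^1$, filtrations and right minimality. So the maps $F(P_i)\to F(\Delta_i)$ form a minimal projective stratifying system in $\md U$. By the uniqueness in Theorem~\ref{thm:ES}, its standardisation is $\End_U(F(\bigoplus_iP_i))^{\op}\cong A$, with the given order.

(iv) $\Rightarrow$ (iii). The module $Q$ of Theorem~\ref{thm:ES} lies in $\F(\Phi)$ and satisfies $\Ext^1(Q,\Phi_j)=0$ for all $j$. So it is rigid.
\end{proof}

Every standardisation is basic and standardly stratified, so Theorem~\ref{thmx:C} follows. We also obtain a classification of the Jordan-H\"older exact categories that stratifying systems cut out of $\md U$.

\begin{cor}
Let $U$ be as in Theorem~\ref{thm:classification}. Up to exact equivalence, the categories $\F(\Phi)$ of stratifying systems $\Phi$ in $\md U$ are precisely the categories $\F(\Delta)$ of standardly stratified algebras defined over $k_0$. If $k=\overline{\QQ}$ or $k=\overline{\FF}_p$, then every standardly stratified algebra occurs.
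\end{cor}

\begin{proof}
One inclusion follows from Theorems~\ref{thm:ES} and \ref{thm:classification}. For the other, a wide embedding $F$ restricts to an exact equivalence $\F(\Delta)\to\F(F\Delta)$.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{setup}
In this section $k=\CC$, and $\cO_0$ is the principal block of $\mathfrak{sl}_{4001}$.
\end{setup}

\begin{example}
For $\lambda\in\CC\setminus\{0,1\}$, let $C_\lambda$ be the canonical algebra of type $(2,2,2,2)$. Its quiver consists of four paths $p_1,\dots,p_4$ of length two from a common source to a common sink, and its relations are $p_3=p_1-p_2$ and $p_4=p_1-\lambda p_2$. It is directed, and hence quasi-hereditary.

The isomorphism class of $C_\lambda$ determines the cross-ratio of the four lines $\CC p_i$, up to reordering them. If $C_\lambda$ is defined over $\overline{\QQ}$, then $C_\lambda\cong C_{\sigma(\lambda)}$ for every automorphism $\sigma$ of $\CC$ over $\overline{\QQ}$. So $\lambda$ has finitely many such conjugates, and it is algebraic. By Theorem~\ref{thm:classification}, the algebra $C_\lambda$ is the standardisation of a stratifying system in $\cO_0$ if and only if $\lambda$ is algebraic. Thus $C_{\sqrt2}$ occurs and $C_\pi$ does not.
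\end{example}

\begin{example}
The principal block of every complex semisimple Lie algebra, of any type and rank, is a wide subcategory of $\cO_0$. Its Verma modules become a stratifying system in $\cO_0$. So the unbounded sizes found in \cite{Tre} occur inside one block of category $\cO$. The product $\cO_0\times\cO_0$ is also a wide subcategory of $\cO_0$. By iteration, $\cO_0$ contains an infinite strictly descending chain of wide subcategories, each equivalent to $\cO_0$.
\end{example}

\begin{example}
Let $A$ be a finite-dimensional algebra defined over $\overline{\QQ}$. Every extension-closed subcategory of $\md A$ is equivalent, as an exact category, to an extension-closed subcategory of $\cO_0$. In particular, its Grothendieck monoid and any failure of the Jordan-H\"older property in the sense of \cite{BHST} are reproduced in $\cO_0$.

Moreover, every wide subcategory is the heart of an interval of torsion classes, and that interval is isomorphic to the lattice of torsion classes of the heart \cite{AP,MS}. Hence the lattice of torsion classes of every such $A$ is isomorphic to an interval in the lattice of torsion classes of $\cO_0$.
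\end{example}

\end{document}
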